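\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ex}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Bi}{\mathrm{Bi}}
\newcommand{\ER}{\mathcal{G}}

\begin{document}

\title{Typical distances in duplication--divergence graphs with mutation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the order of the distance between two randomly chosen, connected vertices in the
duplication--divergence graph of Sol\'e, Pastor-Satorras, Smith and Kepler, for every positive mutation rate
and for all but two values of the edge retention probability~$p$. In a graph with $n$ vertices, the distance is
of order $\log n$ if $p<p_u\approx0.2551$, of order $\log\log n$ if $p_u<p<p_*\approx0.5671$, and bounded if
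$p>p_*$. Both thresholds are explicit. Since the degrees have bounded variance for all $p<\sqrt2-1$, there is an
interval of parameters in which the graph is an ultra-small world with degrees of finite variance.
The lower bound for small~$p$ comes from a Lyapunov function on pairs of vertices, and the short paths are found
by means of a birth--catastrophe process with unusually few catastrophes.
\end{abstract}

\noindent{\bf Keywords:} Duplication--divergence graph, typical distance, ultra-small world,
birth--catastrophe process, Lyapunov function.

\medskip\noindent
{\bf MSC subject classification:} 05C80; 05C82, 60J85, 92C42

\section{Introduction}\label{intro}

The duplication--divergence (DD) model of \cite{sole} and \cite{pastor} builds a graph one vertex at a time.
When there are $m$ vertices, one of them is picked at random to be the parent of vertex $m+1$. The new vertex
inherits each neighbour of its parent with probability~$p$, and it acquires an edge to each of the remaining
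vertices, by `mutation', with probability~$r/m$. The model was put forward to account for two features of protein
interaction networks: their heavy tailed degrees, and their being `small worlds'. The evidence for the second
feature was numerical. With $p=0.42$, $r=0.16$ and $1000$ vertices, \cite{sole} report an average distance of $5.1$
in the giant component, against $9.0$ in an Erd\H{o}s--R\'enyi graph of comparable mean degree.

The rigorous theory developed since then is largely concerned with degrees. For $r=0$, it is shown in \cite{HP16}
that almost all vertices are isolated if and only if $pe^p\le1$, and the degrees of the others are studied in
\cite{jordan}. For $r>0$, the expected degree distribution is treated in \cite{bebek} and \cite{BL}, the average
degree and the degree of a given vertex in \cite{TS}, and the maximum degree in \cite{FTS}. In a related model,
mutation is replaced by an edge from the new vertex to its parent. Its degrees and its local limit are analyzed in
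\cite{dey}, and an approximate master equation in \cite{SBK} indicates a logarithmic mean distance when it is sparse.
For the DD model with $r>0$, as far as we know, the order of magnitude of the distances has not been established
for any $0<p<1$.

Experience with other models suggests what the answer should be. In the configuration model and in the Chung--Lu
model, typical distances are of order $\log n$ if the degrees have finite variance, and of order $\log\log n$ if they
follow a power law with exponent between $2$ and~$3$; see \cite{CL}, \cite{CH}, \cite{RN}, \cite{HHM} and \cite{HHZ}.
In the latter case, the graph is called `ultra-small'. Preferential attachment graphs have the same dividing line
(\cite{DHH}, \cite{DMM}). The rule is not universal, as is shown by the construction in \cite{holme}, and by spatial
models in which infinite variance is not enough to make the graph ultra-small (\cite{GGM}). Applied to the DD model,
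it would predict a transition at $p=\sqrt2-1\approx0.4142$.

In this paper, we show that there is indeed a transition from $\log n$ to $\log\log n$, but that it takes place much
earlier, at a value $p_u\approx0.2551$ that does not depend on $r>0$. Just above~$p_u$, the graph is ultra-small
although even the third moment of the degrees is bounded. The reason is that duplication produces sets of vertices of
bounded diameter that are much larger than the degree of any of their members, and these sets take over the role of
hubs. We also locate a second transition, above which distances remain bounded. The parameter values used in
\cite{sole} lie between the two, in the $\log\log n$ phase.

\subsection{Model and results}\label{model}

We use the formulation of the model given in \cite{TS} and \cite{FTS}. Fix $0<p<1$, $r>0$, and any simple graph
$G_{m_0}$ on $[m_0]:=\{1,\ldots,m_0\}$, where $m_0\ge r$. Given~$G_m$, choose a parent~$u$ uniformly from~$[m]$ and,
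independently, a set $R\subset[m]$ that contains each vertex independently with probability~$r/m$. To obtain~$G_{m+1}$,
join the vertex $m+1$ to each neighbour~$v$ of~$u$ independently with probability~$p$, in which case $\{m+1,v\}$ is
called a {\it copy\/} of $\{u,v\}$, and join it also to every vertex of~$R$ that is not a neighbour of~$u$.
Let~$\cF_m$ be generated by the choices made in constructing~$G_m$, and write $\ex_m$ for $\ex\{\cdot\mid\cF_m\}$.

Let $V$ and~$V'$ be uniform on~$[n]$, independent of each other and of the graphs. The typical distance~$H_n$ is the
graph distance between $V$ and~$V'$ in~$G_n$, with $H_n=\infty$ if they belong to different components. Write
\begin{equation}\label{defs}
  L:=\log(1/p);\qquad \kappa(\eta):=p\eta+p^\eta;\qquad h(\lambda):=\lambda(1-\log\lambda).
\end{equation}
The function~$h$ increases from $0$ to~$1$ on $(0,1]$; let $\lambda_u\approx0.18668$ be the point at which
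$h(\lambda_u)=1/2$. The ratio $p/L$ is increasing in~$p$, and the two thresholds are defined by
\begin{equation}\label{thresholds}
  \frac{p_u}{\log(1/p_u)}=\lambda_u\qquad\mbox{and}\qquad\frac{p_*}{\log(1/p_*)}=1 .
\end{equation}
Our results, stated precisely in Theorems \ref{thm-loglog}, \ref{thm-log} and~\ref{thm-upper}, are that, in
probability and on the event $\{H_n<\infty\}$,
\begin{align}
 &\mathrm{(1)}:\quad H_n\ \mbox{is of exact order}\ \log n, &&\mbox{if}\ p<p_u;\nonumber\\
 &\mathrm{(2)}:\quad H_n\ \mbox{is of exact order}\ \log\log n, &&\mbox{if}\ p_u<p<p_*;\label{summary}\\
 &\mathrm{(3)}:\quad H_n\ \mbox{is bounded by a constant}, &&\mbox{if}\ p>p_*.\nonumber
\end{align}
We also show that $\pr[H_n<\infty]$ stays bounded away from zero in case~(2), and tends to~$1$ in case~(3).
For $p\le p_u$, our bounds hold for all $r>0$, but we do not investigate which values of~$r$ give a giant component;
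see \cite{kim} for a discussion using rate equations. Any $r>1$ does so, because~$G_n$ contains an
Erd\H{o}s--R\'enyi graph with $n-O(1)$ vertices and edge probability~$r/n$.

At the two thresholds, we do not obtain the exact order. For $p=p_u$, we prove that it lies between
$\log n/\log\log n$ and $\log n$, and for $p=p_*$ that it is at most $\log\log n$. This is enough to show that a
positive proportion of pairs are at distance $O(\log\log n)$ if and only if $p>p_u$.

The value of~$p_u$ can be understood as follows. If $p<1/e$, then~$\kappa$ attains its minimum at
\begin{equation}\label{mu}
  \eta_p:=1+L^{-1}\log L\in(1,2),\qquad\mbox{and}\qquad \mu:=\kappa(\eta_p)=h(p/L).
\end{equation}
The same exponent governs, for larger~$p$, the survival probabilities studied in \cite{HP20}. Informally, an edge
created at time $ne^{-t}$ gives rise, by time~$n$, to about $e^{\mu t}$ vertices within a large but bounded distance
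of it. The sizes of these clusters thus have a power law tail with index~$1/\mu$, and their variance is infinite when
$\mu>1/2$, which is the case when $p>p_u$.

The two expressions for~$\mu$ correspond to the two halves of the proof. The degree of a `tagged' vertex behaves
like a birth--catastrophe process, as observed in \cite{jordan}, and powers of the degree are used as Foster--Lyapunov
functions for such processes in \cite{jordan} and \cite{BL}. In Section~\ref{degrees}, we derive the versions of these
drift estimates that we need. They lead quickly to a lower bound of order $\log\log n$, in Section~\ref{sec-loglog}.
In Section~\ref{sec-log}, we combine them with weights that decay exponentially with distance, to prove the logarithmic
lower bound. In Section~\ref{sec-edge}, we construct the clusters, by following lines of descent with few catastrophes,
and in Section~\ref{sec-paths} we link them by mutation edges.

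Throughout, $c$ and~$C$ denote positive constants, which may change from line to line. Unless otherwise indicated,
they depend only on $p$, $r$ and~$G_{m_0}$. We write $B_k(v)$ for the set of vertices within distance~$k$ of~$v$.

\section{Moments of the degrees}\label{degrees}

We repeatedly use the following fact, which is easily checked by induction. If $x_m,a,a'\ge0$ and
$x_{m+1}\le(1+a/m)x_m+a'$ for $m\ge s$, then
\begin{equation}\label{rec}
  x_m\le m\max\Bigl\{\frac{x_s}s,\frac{a'}{1-a}\Bigr\}\quad\mbox{if }a<1;\qquad
  x_m\le e^a\Bigl(\frac ms\Bigr)^a x_s\quad\mbox{if }a'=0 .
\end{equation}

It is useful to classify edges by their origin. Given $s\ge m_0$, call an edge {\it old\/} if it belongs to~$G_s$ or,
recursively, is a copy of an old edge, and {\it young\/} otherwise. For $m\ge s$, let $G^{(s)}_m$ be the graph on~$[m]$
formed by the young edges, and let $O^{(s)}_m$ be the set of endpoints of old edges of~$G_m$. Then $G^{(s)}_s$ has no
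edges, and the neighbours of $m+1$ in $G^{(s)}_{m+1}$ consist of a $p$-thinning of the neighbours of~$u$ in
$G_m^{(s)}$, together with a subset of~$R$.

The first lemma applies both to $(G_m)$ and to $(G^{(s)}_m)$. In either graph, and for a given $\eta\ge1$, set
$D_v:=1+\deg v$ and $\phi_v:=D_v^\eta$ at time~$m$, and use primes for the values at time $m+1$. Define
\begin{equation}\label{Delta}
  \Delta_v:=\phi'_v-\phi_v+\phi'_{m+1}I[u=v]\ \ge\ 0,\qquad v\in[m],
\end{equation}
so that the weight of the new vertex is credited to its parent.

\begin{lemma}\label{lem-drift}
There is a constant~$C$, depending on~$\eta$ but not on~$s$, such that
\[
  \ex_m\Delta_v\le m^{-1}\{\kappa(\eta)\phi_v+CD_v^{\eta-1}\},\qquad v\in[m].
\]
\end{lemma}

\begin{proof}
Let $k:=\deg v$. The degree of~$v$ increases with probability at most $(pk+r)/m$, and
\[
  (pk+r)\{(k+2)^\eta-(k+1)^\eta\}\le \eta(pk+r)(k+2)^{\eta-1}\le p\eta\phi_v+CD_v^{\eta-1}.
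\]
If~$X$ is binomial and $j\in\mathbb N$, then $\ex X^j\le \ex X\,\ex(1+X)^{j-1}$, so that $\|X\|_j\le\ex X+j$, by
induction. Given $u=v$, we have $D'_{m+1}\le1+X+|R|$, where $X\sim\Bi(k,p)$ and $|R|\sim\Bi(m,r/m)$. By Minkowski's
inequality, the conditional mean of $\phi'_{m+1}$ is thus at most $(pk+C)^\eta\le p^\eta\phi_v+CD_v^{\eta-1}$.
\end{proof}

The sum $T_m(\eta):=\sum_{v\in[m]}D_v^\eta$ has increment $\sum_v\Delta_v$. If $\kappa(\eta)<1$, the term
$CD_v^{\eta-1}$ is at most $\frac12(1-\kappa(\eta))\phi_v$ plus a constant, and so there are $a<1$ and $a'$, not
depending on~$s$, such that
\begin{equation}\label{T-drift}
  \ex_mT_{m+1}(\eta)\le(1+a/m)T_m(\eta)+a' .
\end{equation}
By~\eqref{rec}, the degree of a randomly chosen vertex of~$G_n$ then has bounded $\eta$-th moment. This applies with
$\eta=2$ if $p<\sqrt2-1$, and with $\eta=3$ if $p\le0.322$, justifying the remarks made in the introduction.
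For any~$p$, Lemma~\ref{lem-drift} and~\eqref{rec} also give a constant $A_1\ge1$ such that, in the graph~$G_n^{(s)}$,
\begin{equation}\label{T-crude}
  \ex T_n(2)\le Cn(n/s)^{A_1}.
\end{equation}

The next two lemmas show the significance of~$p_*$. Below it, most vertices have no old edges, and above it, most
vertices have polynomially large degree.

\begin{lemma}\label{lem-old}
If $p<p_*$, there is a $\beta\in(0,1)$ such that $\ex|O_n^{(s)}|\le Cn(s/n)^\beta$ for all $m_0\le s\le n$.
\end{lemma}

\begin{proof}
Since $\kappa(0)=1$ and $\kappa'(0)=p-L<0$, we can choose $\theta\in(0,1)$ with $\beta:=1-\kappa(\theta)>0$.
Let $F_m:=\sum_v(\deg v)^\theta$, the degrees being those in~$G_m$. By concavity,
$k\{(k+1)^\theta-k^\theta\}\le\theta k^\theta$, and $\ex X^\theta\le(pk)^\theta$ if $X\sim\Bi(k,p)$. Each edge added
by mutation increases the sum by at most~$2$. Hence
\[
  \ex_mF_{m+1}\le(1+\kappa(\theta)/m)F_m+2r,
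\]
and $\ex F_s\le Cs$. For $m\ge s$, the corresponding sum $F^o_m$, in which only old edges are counted, satisfies the
same inequality without the term~$2r$, and $F^o_s=F_s$. Thus
$\ex|O^{(s)}_n|\le\ex F^o_n\le Cs(n/s)^{1-\beta}$.
\end{proof}

A central limit theorem for the logarithm of the degree when $p>p_*$ is given in \cite{BL}, for a slightly different
mutation rule. We need much less, and give a direct proof, using a negative power as in the transience argument there.

\begin{lemma}\label{lem-large}
If $p>p_*$, there is an $\omega>0$ such that the expected number of vertices of~$G_m$ with degree at most $m^\omega$
is $o(m)$.
\end{lemma}

\begin{proof}
Here $L<p<1$. Fix $\tilde p\in(L,p)$, and choose $K\ge1$ and $\theta\in(0,1)$ such that
$\tilde L:=e^{2\theta}(1+1/K)(L+1/K)<\tilde p$. Let $f(k):=(k+K)^{-\theta}$. For $X\sim\Bi(k,p)$, write $Z:=X+K$,
$\bar Z:=pk+K$ and $x:=k/(k+K)$. Then
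\[
  \ex\frac{\bar Z}Z=1+\ex\frac{(Z-\bar Z)^2}{\bar ZZ}\le1+\frac xK
  \qquad\mbox{and}\qquad \frac{\bar Z}{k+K}=1-x+px\ge p^x .
\]
By Jensen's inequality, and because $e^y\le1+ye^{2\theta}$ for $0\le y\le2\theta$, it follows that
\[
  \frac{\ex f(X)}{f(k)}\le e^{\theta x(L+1/K)}\le1+\frac{\theta\tilde Lk}{k+K+1}\,.
\]
On the other hand, $f(k+1)/f(k)\le1-\theta/(k+K+1)$, and, for all large~$m$, a vertex of degree~$k$ gains an edge
with probability at least $(\tilde pk+r)/m$. Since~$f$ is decreasing, the expected increment of $\sum_vf(\deg v)$ at
step~$m$ is at most $m^{-1}\sum_v g(\deg v)f(\deg v)$, where
\[
  g(k):=1-\theta\,\frac{(\tilde p-\tilde L)k+r}{k+K+1}\ \le\ 1-c\qquad\mbox{for all }k\ge0,
\]
for some $c\in(0,1)$. Hence $\ex\sum_{v\in[m]}f(\deg v)\le Cm^{1-c}$, and any $\omega<c/\theta$ will do.
\end{proof}

\section{The growth of neighbourhoods: a doubly exponential bound}\label{sec-loglog}

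For $1/2\le p<p_*$, the mean degree diverges. Nonetheless, the edges responsible for this are old, and they meet few
vertices. As a result, small sets have small neighbourhoods, and this gives a lower bound on distances for all $p<p_*$.

\begin{theorem}\label{thm-loglog}
If $p<p_*$, there is a $c>0$ such that $\lim_{n\to\infty}\pr[H_n\le c\log\log n]=0$.
\end{theorem}

\begin{proof}
For $0\le j\le J:=\lfloor\frac14\log_2n\rfloor$, take $s=\lceil n2^{-j}\rceil$, and write $O_j$ for $O_n^{(s)}$ and
$Q_j$ for the value of $T_n(2)$ in~$G_n^{(s)}$. By Lemma~\ref{lem-old} and~\eqref{T-crude}, the random variable
\[
  W_n:=n^{-1}\sum_{j=0}^J\bigl\{2^{\beta j/2}|O_j|+2^{-(A_1+1)j}Q_j\bigr\}
\]
has mean at most~$C$. Fix $K\ge1$, and suppose that $W_n\le K$. Let~$U$ be a non-empty set of $xn$ vertices, and
let~$U^+$ consist of~$U$ and its neighbours in~$G_n$. A vertex of $U^+\setminus U$ either belongs to~$O_j$ or is joined
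to~$U$ by a young edge. Hence, by the Cauchy--Schwarz inequality,
\[
  |U^+|\le|O_j|+\sqrt{xnQ_j}\le n\Bigl\{K2^{-\beta j/2}+\sqrt{Kx2^{(A_1+1)j}}\Bigr\}.
\]
Choosing $j:=\lfloor\log_2(1/x)/\{2(A_1+1)\}\rfloor\le J$, we obtain $|U^+|\le3Knx^\chi$, where
$\chi:=\beta/\{4(A_1+1)\}\le1/8$. Iterating from $x=1/n$ gives
\[
  n^{-1}|B_k(v)|\le(3K)^2\exp\{-\chi^k\log n\}\qquad\mbox{for all $v$ and $k$}.
\]
The right hand side tends to zero if $k=\lfloor c\log\log n\rfloor$ and $c<1/\log(1/\chi)$. Thus
$\limsup_n\pr[H_n\le c\log\log n]\le C/K$, and~$K$ is arbitrary.
\end{proof}

\section{The growth of neighbourhoods: an exponential bound}\label{sec-log}

Throughout this section, we assume that $p\le p_u$, and we take $\eta:=\eta_p\in(1,2)$, as in~\eqref{mu}. Then
$\mu=\kappa(\eta)\le1/2$, with equality only if $p=p_u$.

\begin{theorem}\label{thm-log}
There is a $c>0$ such that
\begin{align*}
 &\mathrm{(1)}:\quad \mbox{if}\ p<p_u,\ \mbox{then}\ \lim_{n\to\infty}\pr[H_n\le c\log n]=0;\\
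 &\mathrm{(2)}:\quad \mbox{if}\ p=p_u,\ \mbox{then}\ \lim_{n\to\infty}\pr[H_n\le c\log n/\log\log n]=0.
\end{align*}
\end{theorem}

Bounds of this kind are usually proved by counting paths. That is wasteful here, because duplication creates very many
paths with the same endpoints. Instead, we count pairs of vertices, discounted by their distance and weighted by their
degrees. Copied edges never shorten the distance between existing vertices, and they bring the new vertex no closer to
any other than its parent is. Thus Lemma~\ref{lem-drift} can be applied at each member of a pair, giving a growth
exponent of about~$2\mu$, to be compared with the exponent~$1$ for the number of vertices.

We work in the young graph $G_m^{(s)}$, with graph distance~$d$; the values of $s\ge\max\{m_0,2\}$ and of
$\eps\in(0,1)$ are chosen later, and {\it the constants~$C$ depend on neither of them}. At time~$m$, let~$z$ be the
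matrix with elements $z_{vw}:=\eps^{d(v,w)}$, where $\eps^\infty:=0$, and define
\begin{equation}\label{functionals}
 \psi:=z\phi;\qquad \Psi_m:=\sum_x\psi_x;\quad \Phi_m:=\phi^\top z\phi;\quad
 \Sigma_m:=\sum_x\phi_x^2;\quad \Xi_m:=\sum_x\psi_x^4 .
\end{equation}
At time~$s$, all four sums are equal to~$s$. Our aim is to bound~$\Psi_n$. The Lyapunov function is~$\Phi$, and
$\Xi$ serves to control its fluctuations.

Each vertex $v\ne x$ in the component of~$x$ has a neighbour~$w$ that is one step closer to~$x$, and a given~$w$ can
play this part for at most $\deg w\le\phi_w$ vertices. Hence
\begin{equation}\label{key}
  \sum_vz_{xv}\le1+\eps\psi_x,\qquad\mbox{and so}\qquad \Psi_m=\sum_x\phi_x\sum_vz_{xv}\le\Sigma_m+\eps\Phi_m .
\end{equation}
The factor~$\eps$ is what allows us to absorb the error term in Lemma~\ref{lem-drift}. Indeed, distinguishing whether
or not $D_v\ge\eps^{-1/2}$, we have $D_v^{\eta-1}\le\eps^{1/2}\phi_v+\eps^{-1/2}$, so that
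Lemma~\ref{lem-drift} and~\eqref{key} give
\begin{equation}\label{one-sided}
  \ex_m(z\Delta)_x\le m^{-1}\{(\mu+C\eps^{1/2})\psi_x+C\eps^{-1/2}\}.
\end{equation}

We now examine a single step. Let $N:=1+|R|$ and $y_0:=u$, and let $y_1,\ldots,y_{N-1}$ be the elements of~$R$, in
random order. Given~$N$, each~$y_i$ is uniform on~$[m]$, and for $i\ne j$ the pair $(y_i,y_j)$ takes any given value
with probability at most $2/m^2$. All moments of~$N$ are bounded uniformly in~$m$. Thus, for fixed~$l$, and for
non-negative $\cF_m$-measurable functions $f$ and~$g$ on~$[m]$ with averages $\bar f$ and~$\bar g$,
\begin{equation}\label{sampling}
  \ex_m\Bigl\{N^l\sum_if(y_i)\Bigr\}\le C\bar f;\qquad
  \ex_m\Bigl\{N^l\sum_{i\ne j}f(y_i)g(y_j)\Bigr\}\le C\bar f\bar g .
\end{equation}
Since $\eta<2$ and $D'_{m+1}\le ND_u$, we also have, writing $\sim$ for adjacency in~$G_m^{(s)}$,
\begin{equation}\label{Delta-bds}
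 \begin{split}
  &\Delta_v\le4D_v^{\eta-1}\bigl(I[v\sim u]+I[v\in R]\bigr)+N^2\phi_vI[v=u];\\
  &\phi_v+\Delta_v\le5N^2\phi_v .
 \end{split}
\end{equation}
Let $\pi\colon[m+1]\to[m]$ map $m+1$ to~$u$, and fix all other vertices.

\begin{lemma}\label{lem-step}
Define $\zeta_x:=5N^2\sum_{i\ne j}z_{xy_i}\psi_{y_j}$ and $\hat\psi_x:=\psi_x+(z\Delta)_x+\zeta_x$, for $x\in[m]$.
Then $\psi'_x\le\hat\psi_{\pi(x)}$ for all $x\in[m+1]$, and
\begin{equation}\label{Phi-step}
  \Phi_{m+1}-\Phi_m\le2\phi^\top z\Delta+\Bigl(\sum_v\Delta_v\Bigr)^2+25N^4\eps\sum_{i\ne j}\psi_{y_i}\psi_{y_j}.
\end{equation}
\end{lemma}

\begin{proof}
Augment $G_m^{(s)}$ by joining~$y_0$ to each $y_i\ne y_0$. Under~$\pi$, every edge of $G_{m+1}^{(s)}$ is mapped to an
edge or a vertex of the augmented graph, so that~$\pi$ does not increase distances. Consider a shortest path from $v$
to~$w$ in the augmented graph. If it uses extra edges, then the first of them starts at some~$y_i$ and the last ends at
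some $y_j\ne y_i$, and its length is at least $d(v,y_i)+1+d(y_j,w)$. Hence
\[
  z'_{vw}\le\hat z_{\pi(v)\pi(w)},\qquad\mbox{where}\qquad \hat z_{vw}:=z_{vw}+\eps\sum_{i\ne j}z_{vy_i}z_{y_jw}.
\]
The total weight at time $m+1$ of the vertices in $\pi^{-1}(v)$ is $\phi_v+\Delta_v$. It follows that
$\psi'_x\le(\hat z(\phi+\Delta))_{\pi(x)}$ and $\Phi_{m+1}\le(\phi+\Delta)^\top\hat z(\phi+\Delta)$. Now expand, using
$z_{vw}\le1$ in the term $\Delta^\top z\Delta$, and the second bound in~\eqref{Delta-bds} in the terms that involve
$\hat z-z$.
\end{proof}

The next step is to take expectations. Only in the first of the following inequalities does the leading coefficient
matter.

\begin{lemma}\label{lem-moments}
For all $m\ge s$,
\begin{align*}
 &\mathrm{(1)}:\quad \ex_m(\Phi_{m+1}-\Phi_m)\le(2\mu+C\eps^{1/2})\frac{\Phi_m}m+C\eps^{-1/2}\frac{\Sigma_m}m
        +C\eps\Bigl(\frac{\Psi_m}m\Bigr)^2;\\
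 &\mathrm{(2)}:\quad \ex_m(\Sigma_{m+1}-\Sigma_m)^2\le\ex_m(\Phi_{m+1}-\Phi_m)^2\le C\eps^{-4}\,\frac{\Xi_m}m\,;\\
 &\mathrm{(3)}:\quad \ex_m(\Xi_{m+1}-\Xi_m)\le C\Bigl(1+\frac{\Psi_m}m\Bigr)\frac{\Xi_m}m\,.
\end{align*}
\end{lemma}

\begin{proof}
For~(1), the first term in~\eqref{Phi-step} is bounded using~\eqref{one-sided} and $\sum_x\phi_x\le\Sigma_m$, and the
third using~\eqref{sampling}. For the second, \eqref{Delta-bds} gives
\[
  \sum_v\Delta_v\le4N^2\sum_i\phi_{y_i}+4\sum_{v\sim u}D_v^{\eta-1},
\]
and, by the Cauchy--Schwarz inequality,
\[
  \sum_x\Bigl(\sum_{v\sim x}D_v^{\eta-1}\Bigr)^2\le\sum_x\sum_{v\sim x}D_xD_v^{2\eta-2}
  \le\sum_x\sum_{v\sim x}\bigl(D_x^{2\eta-1}+D_v^{2\eta-1}\bigr)\le2\Sigma_m .
\]
Hence $\ex_m(\sum_v\Delta_v)^2\le C\Sigma_m/m$, and (1) follows.

For~(2), note that each term $\phi_vz_{vw}\phi_w$ is non-decreasing in time, and that $\Sigma_m$ is the diagonal part
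of~$\Phi_m$. Thus $0\le\Sigma_{m+1}-\Sigma_m\le\Phi_{m+1}-\Phi_m$. Write $Y:=\sum_i\psi_{y_i}$. Any~$v$ with
$\Delta_v>0$ is within distance~$1$ of some~$y_i$, so that $\psi_v\le Y/\eps$, and the total weight of all such~$v$ is
at most $Y/\eps$. Hence
\[
  \sum_v\Delta_v\le5N^2Y/\eps\qquad\mbox{and}\qquad \phi^\top z\Delta=\sum_v\psi_v\Delta_v\le5N^2Y^2/\eps^2 ,
\]
and \eqref{Phi-step} gives $\Phi_{m+1}-\Phi_m\le60N^4Y^2/\eps^2$. Since $Y^4\le N^3\sum_i\psi_{y_i}^4$, (2) now
follows from~\eqref{sampling}.

For~(3), Lemma~\ref{lem-step} gives $\Xi_{m+1}\le\hat\psi_u^4+\sum_{x\in[m]}\hat\psi_x^4$. Because
$(z\Delta)_x\le5N^2\psi_x$, we have $\hat\psi_u\le11N^3Y$, so that $\ex_m\hat\psi_u^4\le C\Xi_m/m$, and also
\[
  \hat\psi_x^4-\psi_x^4\le C\{N^6\psi_x^3(z\Delta)_x+\psi_x^3\zeta_x+\zeta_x^4\}.
\]
Now $u$ is independent of~$N$, and is adjacent to~$v$ with probability at most $D_v/m$. Thus \eqref{sampling}
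and~\eqref{Delta-bds} give $\ex_m\{N^6\Delta_v\}\le C\phi_v/m$. Using \eqref{sampling} again, together with
$\sum_vz_{xv}^4\le\sum_vz_{xv}\le\psi_x$, we obtain
\[
  \ex_m\{N^6(z\Delta)_x\}\le\frac{C\psi_x}m;\qquad \ex_m\zeta_x\le\frac{C\psi_x\Psi_m}{m^2};\qquad
  \ex_m\zeta_x^4\le\frac{C\psi_x\Xi_m}{m^2}\,.
\]
Summing over~$x$ completes the proof.
\end{proof}

The quadratic term in~(1) prevents us from simply iterating expectations. However, if~$s$ is a power of~$n$ close
enough to the first, then the crude bounds (2) and~(3) suffice to make the fluctuations negligible.

\begin{lemma}\label{lem-Psi}
Let $\eps$ be a sufficiently small constant if $p<p_u$, and let $\eps:=(\log n)^{-3}$ if $p=p_u$. There are constants
$\gamma\in(0,1)$ and $K<\infty$ such that, with $s:=\lceil n^{1-\gamma}\rceil$,
\[
  \lim_{n\to\infty}\pr[\Psi_n\le(K+1)n]=1 .
\]
\end{lemma}

\begin{proof}
We have $\Sigma_m=T_m(2\eta)$ and $\kappa(2\eta)=2p\eta+p^{2\eta}<2\mu\le1$, so that $\Sigma$
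satisfies~\eqref{T-drift}. With $a$ and~$a'$ as given there, define
\[
  K:=1+\frac{a'+1}{1-a}\qquad\mbox{and}\qquad \tau:=\inf\{m\ge s\colon\Psi_m>(K+1)m\}.
\]
By Lemma~\ref{lem-moments}\,(3) and~\eqref{rec}, there is a constant~$A_2$, not depending on $s$ or~$\eps$, such that
\[
  \ex\{\Xi_mI[\tau>m]\}\le Cs(n/s)^{A_2},\qquad s\le m\le n .
\]
Take $\gamma:=1/\{2(A_2+2)\}$. Let $M^\Sigma$ and~$M^\Phi$ be the martingales in the Doob decompositions of $\Sigma$
and~$\Phi$, started from zero at time~$s$ and stopped at~$\tau$. By Lemma~\ref{lem-moments}\,(2), each has second
moment at most $C\eps^{-4}n(n/s)^{A_2}$ at time~$n$. Hence, by Doob's inequality, the event
\[
  E:=\bigl\{|M^\Sigma_m|\le s\ \mbox{and}\ |M^\Phi_m|\le s\ \mbox{for all}\ s\le m\le n\bigr\}
\]
satisfies $\pr[E^c]\le C\eps^{-4}n^{-1/2}\to0$.

Suppose that~$E$ occurs, and write $\widetilde\Sigma:=\Sigma-M^\Sigma$ and $\widetilde\Phi:=\Phi-M^\Phi$. For
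$s\le m<\tau\wedge n$, we have $\widetilde\Sigma_{m+1}\le(1+a/m)\widetilde\Sigma_m+a'+1$. By~\eqref{rec}, it follows
that $\Sigma_m\le Km$ for $m\le\tau\wedge n$. Lemma~\ref{lem-moments}\,(1) then gives
\begin{equation}\label{Phi-rec}
  \widetilde\Phi_{m+1}\le\Bigl(1+\frac{2\mu+C\eps^{1/2}}m\Bigr)\widetilde\Phi_m+C\eps^{-1/2},
  \qquad s\le m<\tau\wedge n .
\end{equation}
If $p<p_u$, take~$\eps$ so small that $2\mu+C\eps^{1/2}\le\mu+\frac12<1$. Then~\eqref{rec} gives
$\Phi_m\le C\eps^{-1/2}m$ for $m\le\tau\wedge n$, and this is at most $m/\eps$ if~$\eps$ is small enough.
If $p=p_u$, dividing~\eqref{Phi-rec} by $m+1$ and iterating gives
\[
  m^{-1}\widetilde\Phi_m\le\exp\{C\eps^{1/2}\log n\}\,(1+C\eps^{-1/2}\log n)\le C(\log n)^{5/2},
\]
so that once again $\Phi_m\le m/\eps$ for $m\le\tau\wedge n$, if~$n$ is large. In either case, \eqref{key} shows that
$\Psi_m\le(K+1)m$ for all $m\le\tau\wedge n$. Hence $\tau>n$ on~$E$.
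\end{proof}

It remains to restore the old edges.

\begin{proof}[Proof of Theorem~\ref{thm-log}]
Take $\eps$, $\gamma$ and~$s$ as in Lemma~\ref{lem-Psi} and~$\beta$ as in Lemma~\ref{lem-old}, and set
\[
  \xi:=\gamma\beta;\qquad k:=\Bigl\lfloor\frac{\xi\log n}{8\log(1/\eps)}\Bigr\rfloor .
\]
Let $B^y$ denote balls in~$G_n^{(s)}$. With probability tending to~$1$,
\[
  \sum_v|B^y_{2k}(v)|\le\eps^{-2k}\Psi_n\le Cn^{1+\xi/4}\qquad\mbox{and}\qquad |O_n^{(s)}|\le n^{1-3\xi/4};
\]
suppose that this is so. Call~$v$ {\it light\/} if $|B^y_{2k}(v)|\le n^{\xi/2}$. All but at most $Cn^{1-\xi/4}$
vertices are light. If~$v$ is light and $w\in B^y_k(v)$, then $v\in B_k^y(w)\subset B_{2k}^y(v)$. Hence any given~$w$
belongs to $B_k^y(v)$ for at most $n^{\xi/2}$ light vertices~$v$, and there are at most $n^{1-\xi/4}$ light vertices
for which $B_k^y(v)$ meets~$O_n^{(s)}$. For every other light vertex, the ball of radius~$k$ in~$G_n$ is the same as
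$B_k^y(v)$, and has at most $n^{1/2}$ elements. Thus $\pr[H_n\le k]\to0$, which proves both parts of the theorem.
\end{proof}

\section{The descendants of an edge}\label{sec-edge}

We now turn to the structures that make distances short when $p>p_u$. A {\it block\/} of width~$w$ in a graph is a set
of vertices, any two of which are within distance~$w$ in that graph. The main result of this section is that, in the
relevant range, blocks of size~$b$ and bounded width cover a proportion of the vertices that is much larger than~$1/b$.

\begin{theorem}\label{thm-blocks}
If $p>p_u$, there are constants $\alpha\in(0,1)$, $c_0>0$, $w$ and $b_0\ge3$ such that, with probability tending
to~$1$ as $m\to\infty$, the graph~$G_m$ has the following property:
\begin{quote}
{\rm(P)}: for each integer $b$ with $b_0\le b\le m^{1/8}$, there are at least $c_0mb^{-1-\alpha}$ disjoint blocks of
size~$b$ and width~$w$.
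\end{quote}
\end{theorem}

The blocks are produced by duplication alone. Let $(\Gamma_t,\,t\ge0)$ be the graph process that starts from a single
edge $\{o,o'\}$, and in which each vertex gives birth at rate~$1$, the child being joined to each neighbour of its
parent independently with probability~$p$. Along a line of descent, the degree grows at exponential rate~$p$, and is
thinned by a factor~$p$ at each generation. If there are only~$\lambda$ generations per unit time, where $\lambda<p/L$,
then the degree remains exponentially large. Members of the line that are far apart in time then still have neighbours
in common, so that the whole line stays within a bounded distance of~$o$. The next lemma counts these lines.

\begin{lemma}\label{lem-ball}
If $0<\lambda<\min\{1,p/L\}$ and $k\ge2$ is an integer, then the ball $B_{2k}(o)$ in~$\Gamma_t$ satisfies
\[
  \liminf_{t\to\infty}t^{-1}\log\ex|B_{2k}(o)|\ \ge\ (1-1/k)h(\lambda).
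\]
\end{lemma}

\begin{proof}
Given $0<t_1<\cdots<t_l<t$, consider the process modified as follows. A tag is initially placed on~$o$; at each
time~$t_i$, the tagged vertex has an additional child, to which the tag is passed. Let $P(t_1,\ldots,t_l)$ be the
probability that the vertex tagged at time~$t$ is then within distance~$2k$ of~$o$. Applying the Mecke formula to the
Poisson process of births in each generation, we have
\begin{equation}\label{many-to-one}
  \ex|B_{2k}(o)|\ \ge\ \int_{0<t_1<\cdots<t_l<t}P(t_1,\ldots,t_l)\,dt_1\cdots dt_l ,
\end{equation}
since the integral is the expected number of $l$-th generation descendants of~$o$ in the ball. In the modified process,
each neighbour of the tagged vertex independently produces further such neighbours at rate~$p$, and at each~$t_i$ the
neighbours are independently retained with probability~$p$; no other event changes the set of neighbours. The degree~$X$
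of the tagged vertex is thus the birth--catastrophe process of \cite{jordan} and \cite{BL}, with $X_0=1$ and with
prescribed catastrophe times.

Let $\ell:=t/k$, $j:=\lfloor\lambda\ell\rfloor$ and $l:=(k-1)j$. Restrict the integral to those sequences that have no
point in $(0,\ell]$, and exactly~$j$ points in each interval $(i\ell,(i+1)\ell]$, $1\le i\le k-1$. By Stirling's formula,
they have Lebesgue measure
\[
  (\ell^j/j!)^{k-1}=\exp\{(k-1)\ell h(\lambda)+O(\log\ell)\}.
\]
It is therefore enough to show that $P\ge1/4$ for all such sequences, once~$t$ is large.

Write $x_0:=\frac12e^{p\ell}$ and $\rho:=e^{p\ell}p^j$, noting that $\rho\ge e^{(p-\lambda L)\ell}\to\infty$; we assume
that $\rho\ge2$. Since $X_\ell$ is geometric with mean $e^{p\ell}$, we have $\pr[X_\ell\ge x_0]\ge1/2$. Suppose that
$X_{i\ell}=x\ge x_0$, for some $1\le i\le k-1$. The probability that none of these~$x$ neighbours survives the next~$j$
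catastrophes is $(1-p^j)^x\le e^{-\rho/2}$. If one does survive, it is a common neighbour of the vertices tagged at
times $i\ell$ and $(i+1)\ell$.

Furthermore, $X_{(i+1)\ell}$ is the sum of~$x$ independent copies of~$Z_\ell$, where $Z_\sigma$ is the number of
neighbours at time $i\ell+\sigma$ that derive from a single one at time~$i\ell$. Its mean $\bar Z_\sigma$ satisfies
$\bar Z_\sigma\ge e^{p\sigma}p^j$ and $\bar Z_\ell=\rho$. The ratio
$\ex\{Z_\sigma(Z_\sigma-1)\}/\bar Z_\sigma^2$ starts at zero, is unchanged at a catastrophe, and has derivative
$2p/\bar Z_\sigma$ between catastrophes. It is thus at most $2p^{-j}$, so that $\ex Z_\ell^2\le3\rho^2p^{-j}$.
By Chebyshev's inequality, conditional on the past,
\[
  \pr[X_{(i+1)\ell}<x_0]\le\pr[X_{(i+1)\ell}<x\rho/2]\le\frac{12}{xp^j}\le\frac{24}\rho\,.
\]
Hence, with probability at least $\frac12-k(e^{-\rho/2}+24/\rho)$, the vertices tagged at times $i\ell$ and $(i+1)\ell$
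are within distance~$2$ for each $1\le i\le k-1$. Since~$o$ is still tagged at time~$\ell$, the lemma follows.
\end{proof}

A bound on the expectation is all that is needed, because mutation supplies many independent copies of~$\Gamma$.

\begin{proof}[Proof of Theorem~\ref{thm-blocks}]
Since $p>p_u$, we can choose $\lambda_u<\lambda<\min\{1,p/L\}$, and then $k$ and~$\nu$ such that
$\frac12<\nu<(1-1/k)h(\lambda)$. Set $\alpha:=1/\nu-1\in(0,1)$ and $w:=4k$. Given~$b$, define~$t$ by $e^{\nu t}=b$. By
Lemma~\ref{lem-ball}, there is a $b_0\ge3$ such that $\ex|B_{2k}(o)|\ge2b$ in~$\Gamma_t$ whenever $b\ge b_0$. Fix
$b_0\le b\le m^{1/8}$, so that $e^t=b^{1+\alpha}\le m^{1/4}$, and let $s:=\lfloor\frac12me^{-t}\rfloor$. For large~$m$,
we have $s\ge\frac13m^{3/4}$.

We first find a large matching in~$G_s$. For $\lceil s/2\rceil\le l<s$, match the vertex $l+1$ to an unmatched neighbour
in~$[l]$, if it has one. As long as the matching has fewer than $s/8$ edges, there are at least $s/4$ unmatched vertices
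in~$[l]$. Given the past and the parent, each is independently joined to $l+1$ with probability at least
$\min\{p,r/l\}\ge r/s$. The size of the matching thus stochastically dominates
$\min\{s/8,\Bi(\lfloor s/2\rfloor,1-e^{-r/4})\}$, and is at least~$cs$, except on an event of probability at most~$C/s$.

From~$G_s$ onwards, run the model in continuous time, each vertex being chosen as parent at rate~$1$. After time~$t$, the
number of vertices is a sum of~$s$ independent geometric random variables with mean~$e^t$. Since $m\ge2se^t$, it
exceeds~$m$ with probability at most~$1/s$; otherwise, the graph at time~$t$ is a subgraph of~$G_m$. For each edge of the
matching, consider its endpoints, their descendants through births in this period, and the edges derived from it by
repeated copying in this period. Conditional on~$\cF_s$, these form independent, vertex disjoint copies of~$\Gamma_t$.

Each copy contains $Y:=\lfloor|B_{2k}(o)|/b\rfloor$ disjoint blocks of size~$b$ and width~$w$. Here $\ex Y\ge1$, and
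$\ex Y^2\le6e^{2t}$, because~$Y$ is at most the number of vertices of~$\Gamma_t$. By Chebyshev's inequality, $G_m$ thus
contains at least $cs/2\ge c_0mb^{-1-\alpha}$ such blocks, except on an event of probability at most
$Ce^{2t}/s\le Cm^{-1/4}$. Summing over the at most $m^{1/8}$ values of~$b$ completes the proof.
\end{proof}

\section{Short paths}\label{sec-paths}

The upper bounds in~\eqref{summary} are contained in the following theorem.

\begin{theorem}\label{thm-upper}
The typical distance satisfies the following bounds.
\begin{enumerate}
\item[\rm(1)] For every $p$, $\lim_{K\to\infty}\limsup_{n\to\infty}\pr[K\log n<H_n<\infty]=0$.
\item[\rm(2)] If $p>p_u$, then $\liminf_{n\to\infty}\pr[H_n<\infty]>0$, and there is a constant~$C$ such that
$\lim_{n\to\infty}\pr[C\log\log n<H_n<\infty]=0$.
\item[\rm(3)] If $p>p_*$, there is a constant~$C$ such that $\lim_{n\to\infty}\pr[H_n\le C]=1$.
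\end{enumerate}
\end{theorem}

For the proof, we stop the process shortly before time~$n$, and use the mutations of the remaining vertices to link the
blocks already present. Write $\ER(M,q)$ for the Erd\H{o}s--R\'enyi graph with~$M$ vertices and edge probability~$q$.
We need two standard facts; see \cite{BJR} for the first and \cite{bollobas} for the second.
\begin{itemize}
\item[(E1)] For each $\eps>0$, there is a~$\Lambda$ such that, for all large~$M$ and all $q\ge\Lambda/M$, with
probability at least $1-\eps$, two given vertices of $\ER(M,q)$ lie in a component of size at least $M/2$ and are
within distance $\log M$.
\item[(E2)] If $a\in(0,1)$ is fixed and $Mq\ge M^a$, then $\ER(M,q)$ has diameter at most $1+1/a$, with probability
tending to~$1$ as $M\to\infty$.
\end{itemize}
We also use the fact that $\ER(M,q)$ can be coupled so as to contain the union of independent graphs $\ER(M,q_i)$,
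whenever $\sum_iq_i\le q$.

\begin{lemma}\label{lem-sprinkle}
There is a $c_1>0$ with the following property. Fix $0<\delta\le1/2$, and let $m:=\lceil(1-\delta)n\rceil$. Then we can
construct a graph $S\sim\ER(m,c_1\delta/m)$, independent of $(G_m,V,V')$, such that, with probability tending to~$1$,
the endpoints of every edge of~$S$ have a common neighbour in~$G_n$. On this event, distances in~$G_n$ between vertices
of~$[m]$ are at most twice those in $G_m\cup S$.
\end{lemma}

\begin{proof}
For $m\le l<n$, decide the edges at $l+1$ by comparing independent uniform random variables $(U_{lv},\,v\in[l])$ with
$p$ or with $r/l$, as appropriate. If~$n$ is large, then $r/l\le p$, and so $l+1$ is joined to every vertex of
$R_l^*:=\{v\in[m]\colon U_{lv}\le r/l\}$. These sets are independent of each other and of $(G_m,V,V')$. Since
$\ex|R_l^*|\in[r/2,r]$, each has exactly two elements with probability at least some $c=c(r)>0$, and it is then a uniformly
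distributed pair. With probability tending to~$1$, we thus obtain at least $c\delta n/2$ independent uniform pairs.
Extend them to an infinite independent sequence, and retain an initial segment whose length is independent and Poisson
distributed with mean $c\delta n/4$. With probability tending to~$1$, only the original pairs are used. The result is an
Erd\H{o}s--R\'enyi graph on~$[m]$, with edge probability at least $c\delta/(4m)$ for large~$n$, which can be thinned to
give~$S$.
\end{proof}

To deal with all connected pairs, and not just a positive proportion of them, we need to know that a vertex in a giant
component at time~$n$ was already in a fairly large component a little earlier. The pigeonhole argument over scales in the
next proof is adapted from \cite{RW}.

\begin{lemma}\label{lem-local}
Fix $0<\eps<1/2$ and $A\ge1$. There is a finite set $\mathcal D\subset(0,\eps]$ such that, for each large~$n$, some
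$\delta\in\mathcal D$ has the following property. If $m:=\lceil(1-\delta)n\rceil$, and~$W$ is the set of vertices in
components of~$G_m$ of size at least $A/\delta$, then
\[
  \pr[H_n<\infty,\ V\notin W]\le(5+2r)\eps .
\]
\end{lemma}

\begin{proof}
Let $J:=\lceil\eps^{-1}e^{2(1+r)A}\rceil$. For $1\le i\le J$, let $\delta_i:=\eps(\eps/A)^{i-1}$ and
$m_i:=\lceil(1-\delta_i)n\rceil$. The intervals $I_i:=[\eps/\delta_i,A/\delta_i)$ are disjoint. A component of~$G_l$ of
size~$j$ is still a component of~$G_{l+1}$ if it contains neither the parent nor any vertex of~$R$, an event of probability
$(1-j/l)(1-r/l)^j$. Hence, for large~$n$, a component of~$G_{m_i}$ of size $j<A/\delta_i$ is still a component of~$G_n$
with conditional probability at least
\begin{equation}\label{untouched}
  (1+o(1))(1-\delta_i)^{(1+r)j}\ \ge\ e^{-2(1+r)j\delta_i}.
\end{equation}
Let $E_i$ be the event that $V\le m_i$ and that its component in~$G_{m_i}$ has size in~$I_i$. By~\eqref{untouched}, the
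component of~$V$ in~$G_n$ has size in~$I_i$ with probability at least $e^{-2(1+r)A}\pr[E_i]$. These probabilities sum to at
most~$1$, so that $\pr[E_i]\le\eps$ for some~$i$. Take $\delta:=\delta_i$.

Now $\pr[V>m]\le\eps$. If $V\le m$ and its component in~$G_m$ has size less than $\eps/\delta$, then,
by~\eqref{untouched}, this component changes by time~$n$ with probability at most $2(1+r)\eps$, and it contains~$V'$ with
probability $O(1/n)$. Adding the contributions proves the lemma.
\end{proof}

The last ingredient is a ladder of blocks of doubly exponentially increasing size. It is the analogue of the ladder of
vertices of increasing degree used in \cite{RN} and \cite{CL}.

\begin{lemma}\label{lem-ladder}
Fix $\sigma>0$. Let~$G$ be a fixed graph on~$[m]$ with property~{\rm(P)}, and let $S\sim\ER(m,\sigma/m)$. Let $U$ and~$U'$
be fixed sets of~$b$ vertices, where $b_0\le b\le m^{1/8}$. Then the distance between $U$ and~$U'$ in $G\cup S$ is at most
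\[
  C_1\Bigl\{1+\log\Bigl(\frac{\log m}{\log b}\Bigr)\Bigr\},
\]
except on an event of probability at most $e_1(b)+e_2(m)$. The functions $e_1$ and~$e_2$ tend to zero at infinity, and do
not depend on $G$, $U$ or~$U'$. The constant~$C_1$ depends only on $\alpha$ and~$w$, and not on~$\sigma$.
\end{lemma}

\begin{proof}
Let $\theta:=\alpha^{-1/2}$, so that $\theta>1>\theta\alpha$, and let $b^*:=\lfloor m^{1/8}\rfloor$. Define $b_1:=b$ and
$b_{i+1}:=\min\{\lceil b_i^\theta\rceil,b^*\}$, and let~$J$ be the first index $i\ge2$ with $b_i=b^*$. Then
$b_i\ge b^{\theta^{i-1}}$ for $i<J$, so that $\theta^{J-2}\le\log m/\log b$. For each $2\le i\le J$, fix a family of blocks of
size~$b_i$ as in~(P), and let~$W_i$ be its union. Then $|W_{i+1}|\ge\frac12c_0mb_i^{-\theta\alpha}$. We may suppose that~$S$
contains independent graphs $S_i\sim\ER(m,\sigma2^{-i-1}/m)$, $0\le i<J$.

Start with $U_1:=U$. Given~$U_i$, let $U_{i+1}$ be the first block in the $(i+1)$-st family that meets~$U_i$, or is joined to
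it by an edge of~$S_i$. Since~$U_i$ is independent of~$S_i$, the probability that there is no such block is at most
$\exp\{-\sigma2^{-i-1}b_i|W_{i+1}|/m\}$. Do the same starting from~$U'$. The probability that either construction fails is at
most
\[
  e_1(b):=2\sum_{i\ge1}\exp\bigl\{-c_0\sigma2^{-i-2}\,b^{(1-\theta\alpha)\theta^{i-1}}\bigr\},
\]
which tends to zero as $b\to\infty$, by dominated convergence. If both succeed, every vertex of~$U_J$ is within distance
$J(w+1)$ of~$U$, and similarly for $U'_J$ and~$U'$.

The final family has $M\ge c_0m(b^*)^{-1-\alpha}$ blocks. Two of them are joined by an edge of~$S_0$ with probability
$q\ge\sigma(b^*)^2/(4m)$ if~$m$ is large, independently for different pairs. Since $M\le m$, we have $Mq\ge M^a$ for large~$m$,
where $a:=(1-\alpha)/16$. By~(E2), except on an event of probability $e_2(m)\to0$, the blocks $U_J$ and~$U_J'$ are within
distance $(1+1/a)(w+1)$. The lemma follows.
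\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-upper}]
We take the three parts in turn.

\medskip\noindent{\bf The logarithmic bound}\\
Fix $0<\eps<1/2$, take~$\Lambda$ as in~(E1), and set $A:=\max\{1,8\Lambda/(c_1\eps)\}$. Let $\delta$, $m$ and~$W$ be as in
Lemma~\ref{lem-local}, and write $b:=\lceil A/\delta\rceil$. Although~$\delta$ depends on~$n$, it takes only finitely many values,
so that all limits below are unaffected. By Lemma~\ref{lem-local} and symmetry, and because
$\pr[V\in W,\,|W|<\eps n]\le\eps$, the event
\[
  F:=\{V\in W,\ V'\in W,\ |W|\ge\eps n\}
\]
satisfies $\pr[\{H_n<\infty\}\setminus F]\le C\eps$.

Choose a maximal subset of~$W$ whose members are at mutual distances greater than~$2b$ in~$G_m$, and assign each vertex of~$W$ to
a nearest member. Each cell so formed has width~$4b$. It contains a ball of radius~$b$ in a component of size at least~$b$, and so
has at least~$b$ vertices. By splitting the cells, we can thus partition~$W$ into blocks of width~$4b$, with sizes in $[b,2b)$.
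On~$F$, their number is $M\ge\eps n/(2b)$.

Let $S'$ and~$S''$ be independent copies of $\ER(m,c_1\delta/(2m))$, contained in the graph~$S$ of Lemma~\ref{lem-sprinkle}, and
condition on $(G_m,V,V')$, supposing that~$F$ holds. Pairs of blocks are independently joined in~$S'$, with probabilities at least
$q:=c_1\delta b^2/(4m)$ for large~$n$, and $Mq\ge c_1\eps A/8\ge\Lambda$. By~(E1), with conditional probability at least $1-\eps$,
\begin{equation}\label{stage-one}
 \begin{split}
  &\mbox{$V$ and $V'$ lie in a component of $G_m\cup S'$ of size at least $\eps n/4$,}\\
  &\mbox{and are within distance $(4b+1)(1+\log n)$ in this graph.}
 \end{split}
\end{equation}
Since~$b$ is bounded in terms of~$\eps$, Lemma~\ref{lem-sprinkle} now shows that
$\limsup_n\pr[K\log n<H_n<\infty]\le C\eps$ for all sufficiently large~$K$. This proves~(1).

\medskip\noindent{\bf The doubly logarithmic bound}\\
Let $p>p_u$, and continue with the same construction. By Theorem~\ref{thm-blocks}, with probability tending to~$1$, the graph~$G_m$,
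and hence also $G_m\cup S'$, has property~(P). Choose a constant $b'\ge b_0$ such that $e_1(b')\le\eps$ for each of the finitely many
possible values of $\sigma:=c_1\delta/2$. If~\eqref{stage-one} holds and~$n$ is large, there are sets $U$ and~$U'$ of~$b'$ vertices
within distance~$b'$ of $V$ and of~$V'$, respectively, in $G_m\cup S'$. Conditional on $(G_m,S',V,V')$, apply
Lemma~\ref{lem-ladder} to $G_m\cup S'$ and~$S''$. Together with Lemma~\ref{lem-sprinkle}, this gives
\[
  \limsup_{n\to\infty}\pr\bigl[4b'+2C_1(1+\log\log n)<H_n<\infty\bigr]\le C\eps .
\]
Because $C_1$ does not depend on~$\eps$, it follows that $\pr[3C_1\log\log n<H_n<\infty]\to0$.

To bound $\pr[H_n<\infty]$ from below, take $\delta:=1/2$ and $\sigma:=c_1/2$, and fix $b\ge b_0$ with $e_1(b)\le1/2$. If~$G_m$ has
property~(P), then $V$ and~$V'$ both belong to blocks of size~$b$ and width~$w$ with probability at least $(c_0b^{-\alpha}/2)^2$.
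By Lemmas \ref{lem-sprinkle} and~\ref{lem-ladder},
\[
  \liminf_{n\to\infty}\pr[H_n<\infty]\ \ge\ \tfrac12(c_0b^{-\alpha}/2)^2\ >\ 0,
\]
completing the proof of~(2).

\medskip\noindent{\bf Bounded distances}\\
Let $p>p_*$, and take $\omega\le1/8$ as in Lemma~\ref{lem-large}. Fix $0<\delta\le1/2$, and let $m:=\lceil(1-\delta)n\rceil$ and
$b:=\lfloor m^\omega\rfloor$. With probability at least $1-2\delta-o(1)$, the graph~$G_m$ has property~(P), and $V$ and~$V'$ are
vertices of~$G_m$ with at least~$b$ neighbours each. Apply Lemma~\ref{lem-ladder} to sets of~$b$ of their neighbours, with~$S$ as in
Lemma~\ref{lem-sprinkle}. Since $b\to\infty$, and $\log m/\log b\le2/\omega$ for large~$n$, we obtain
\[
  \limsup_{n\to\infty}\pr\bigl[H_n>2+2C_1\{1+\log(2/\omega)\}\bigr]\le2\delta .
\]
The bound on~$H_n$ does not depend on~$\delta$, and (3) follows by letting $\delta\to0$.
\end{proof}

\end{document}
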